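\documentclass[12pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\cF{\mathcal F}
\DeclareMathOperator{\Res}{Res}

\title{Finitely valued Helson zeta functions without primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Bochkov's theorem on prescribing the zeroes and poles of a Helson zeta function whose coefficients are cubic roots of unity or, for symmetric data, $\pm1$. The proof works unconditionally in the whole strip $1/2<\Re s<1$. Apart from the Euler product, its only arithmetic input is that the Riemann zeta function is meromorphic, with a single pole, and does not vanish on the line $\Re s=1$.
\end{abstract}

A completely multiplicative function $\chi$ on $\mathbb N$ with $|\chi|=1$ is called a character. Its Helson zeta function is
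\[
\zeta_\chi(s)=\sum_{n=1}^\infty\chi(n)n^{-s}=\prod_p\frac1{1-\chi(p)p^{-s}},\qquad \Re s>1 .
\]
Helson \cite{Hels} proved that for a random character this function almost surely continues to $\Re s>1/2$ with neither zeroes nor poles. Individual characters can behave very differently. Seip \cite{S} showed how to prescribe the zeroes of the continuation in a strip, Bochkov and Romanov \cite{BR} prescribed the poles as well, and Bochkov \cite{B} found that characters with two or three values suffice.

Given $1/2\le\alpha<1$, we call $(Z,P)$ an \emph{$\alpha$-admissible pair} if $Z$ and $P$ are disjoint multisets (sets of points with finite multiplicities) in the strip $\alpha<\Re s<1$ which do not accumulate at any point of the halfplane $\Re s>\alpha$. The pair is \emph{symmetric} if complex conjugation preserves both multisets. A character $\chi$ \emph{realizes} the pair if $\zeta_\chi$ continues meromorphically to $\Re s>\alpha$ and its zeroes and poles there, counted with multiplicity, are exactly $Z$ and $P$.

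\begin{theorem}[{\cite[Theorem 2]{B}}]\label{old}
Let $\alpha=21/40$, or assume the Riemann Hypothesis and let $\alpha=1/2$. Then every $\alpha$-admissible pair is realized by a character with values in $\{1,e^{\pm2\pi i/3}\}$, and every symmetric one by a character with values $\pm1$.
\end{theorem}

The proof in \cite{B} builds a rapidly decreasing function with given poles, represents it as a Mellin transform by Hardy class theory, and approximates this integral by a sum over primes. The last step needs primes in short intervals, supplied by the theorem of Baker, Harman and Pintz \cite{BHP} or by the Riemann Hypothesis. Sets accumulating on the line $\Re s=\alpha$ are then handled by a dyadic decomposition taken from \cite{S}.

Andersson \cite{A} later removed the Riemann Hypothesis for characters with values in the unit circle, and remarked that his proofs can be modified to give finitely many values. His results hold in general domains, including the whole plane, which we do not treat. They use the same Mellin representation, together with Arakelyan's approximation theorem, Hoheisel's theorem on primes in short intervals, and a matching of moments on these intervals.

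We prove the following statement, which contains Theorem \ref{old}, without any of these tools.

\begin{theorem}\label{main}
Let $1/2\le\alpha<1$ and let $(Z,P)$ be an $\alpha$-admissible pair.

1. For each integer $l\ge3$ the pair is realized by a character whose values are $l$-th roots of unity.

2. If the pair is symmetric, the same holds for $l=2$.
\end{theorem}

In view of Andersson's remark, it is the proof that we offer as new. It works with sums over primes from the start, so no integral has to be discretized. The series $\sum_p p^{\rho-1}p^{-s}\log p$ already has a pole at $s=\rho$. Any other poles come from zeroes of $\zeta$ and lie strictly to the left of $\rho$, so on a compact set they can be cancelled by finitely many series of the same kind. All we need to know about $\zeta$ is that it is analytic in $\mathbb C$ except for a simple pole at $1$, and has no zeroes with $\Re s\ge1$ \cite[Chapters II, III]{T}. The construction involves no random choices. Each of its stages refers to finitely many zeroes of $\zeta$ with $\Re s>1/2$, if there are any.

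The individual devices are classical. Removing singularities by successive zeta factors goes back to Estermann \cite{E}. The Taylor expansion in Lemma \ref{small} is the one behind Landau's theorem on Dirichlet series with nonnegative coefficients, and Lemma \ref{ML} follows the usual proof of the Mittag-Leffler theorem. Lemma \ref{round} is the easy form of the chairman assignment problem, see \cite{Tij}. The passage to the logarithmic derivative is as in \cite{S,BR,B}, and a greedy choice of the values $\chi(p)$ is also made in \cite{B}.

Below, $p$ always denotes a prime and $\Omega$ is the halfplane $\Re s>\alpha$.

\bigskip
\begin{center}
\bfseries Logarithmic derivative and rounding
\end{center}

For any character $\chi$ and $\Re s>1$, the Euler product gives
\begin{equation}\label{log}
-\frac{\zeta_\chi'(s)}{\zeta_\chi(s)}=\sum_p\chi(p)p^{-s}\log p+\sum_p\sum_{k\ge2}\chi(p)^kp^{-ks}\log p ,
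\end{equation}
and the double sum is analytic for $\Re s>1/2$. Let $m(\rho)$ be the multiplicity of $\rho$ in $P$ minus its multiplicity in $Z$. In the next section (Lemma \ref{ML}) we find a series
\begin{equation}\label{F}
F(s)=\sum_p a_pp^{-s}\log p,\qquad\Re s>1,
\end{equation}
with $|a_p|\le1/2$, which continues meromorphically to $\Omega$, has only simple poles, and has residue $m(\rho)$ at each $\rho\in\Omega$. The character is obtained by rounding its coefficients.

\begin{lemma}\label{round}
Let $V\subset\mathbb C$ be a finite set, and let all $a_p$ lie in its convex hull. Then one can choose $\chi(p)\in V$ so that the sums $\sum_{p\le x}(a_p-\chi(p))$ are bounded.
\end{lemma}

\begin{proof}
Write $a_p=\sum_{v\in V}\lambda_{p,v}v$ with $\lambda_{p,v}\ge0$ and $\sum_v\lambda_{p,v}=1$. Keep a counter $d_v$ for each $v\in V$, initially zero, and go through the primes in increasing order. At the prime $p$, add $\lambda_{p,v}$ to each $d_v$. Then let $\chi(p)$ be an element with the largest counter, and subtract $1$ from that counter.

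The counters sum to $1$ before each subtraction, so the one being decreased is positive. Hence all counters stay above $-1$. After each subtraction they sum to $0$, so they are bounded above too. When all primes $p\le x$ have been treated, the sum in the lemma equals $\sum_v d_vv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given $F$]
Let $V$ be the set of $l$-th roots of unity. For $l\ge3$ its convex hull contains the disc $|z|\le\cos(\pi/l)$, and hence all $a_p$. For $l=2$ we first replace $F(s)$ by $\frac12\bigl(F(s)+\overline{F(\bar s)}\bigr)$. This preserves the residues, because $m$ is real and $m(\bar\rho)=m(\rho)$, and it replaces $a_p$ by $\Re a_p\in[-1,1]$.

Take $\chi(p)$ from Lemma \ref{round} and extend $\chi$ completely multiplicatively. By partial summation, $\sum_p(a_p-\chi(p))p^{-s}$ is analytic for $\Re s>0$, and so is its derivative. Thus \eqref{log} shows that $g=-\zeta_\chi'/\zeta_\chi$ differs from $F$ by a function analytic in $\Omega$. So $g$ continues to $\Omega$ with simple poles and integer residues $m(\rho)$, and
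\[
\zeta_\chi(s)=\zeta_\chi(2)\exp\Bigl(-\int_2^sg(z)\,dz\Bigr)
\]
is a single-valued continuation of $\zeta_\chi$ to $\Omega\setminus(Z\cup P)$. Near any $\rho\in\Omega$ it equals $(s-\rho)^{-m(\rho)}$ times a nonvanishing analytic function, so $\chi$ realizes $(Z,P)$.
\end{proof}

\medskip
\begin{center}
\bfseries Series over primes with prescribed poles and residues
\end{center}

Let $\cF$ be the linear space of functions which are meromorphic in $\Omega$, have only simple poles, and have the form \eqref{F} with $a_p\to0$. For such a function put $\|F\|=\sup_p|a_p|$. We first prescribe the poles on a compact set.

\begin{lemma}\label{one}
Let $K\subset\Omega$ be compact. For each $\rho\in K$ with $\Re\rho<1$ there is $E_\rho\in\cF$ whose only pole in $K$ is $\rho$, with residue $1$.
\end{lemma}

\begin{proof}
By \eqref{log} with $\chi=1$, the function $\Phi(w)=\sum_pp^{-w}\log p$ is meromorphic for $\Re w>1/2$. Its poles are simple and lie at $w=1$, where the residue is $1$, and at the zeroes of $\zeta$. Since $\Re\rho<1$, the translate
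\[
\Phi_\rho(s)=\Phi(s+1-\rho)=\sum_pp^{\rho-1}p^{-s}\log p
\]
belongs to $\cF$. It has residue $1$ at $\rho$.

The zeroes $w$ of $\zeta$ form a closed set which misses $\Re w\ge1$. So there is $\delta>0$, depending only on $K$, such that those with $|\Im w|\le\operatorname{diam}K$ satisfy $\Re w\le1-\delta$. Therefore each of the finitely many poles $\rho'\ne\rho$ of $\Phi_\rho$ in $K$ satisfies $\Re\rho'\le\Re\rho-\delta$. By induction on the nonnegative integer $\lfloor\Re\rho/\delta\rfloor$, we may assume that the functions $E_{\rho'}$ have been constructed. Then
\[
E_\rho=\Phi_\rho-\sum_{\rho'}\bigl(\Res_{\rho'}\Phi_\rho\bigr)E_{\rho'}
\]
is as required. (The sum is empty when $\Re\rho<\delta$.)
\end{proof}

Next we make a function small without changing its poles. For a compact set $K\subset\Omega$, let $K^*$ be the union of the closed discs of radius $1$ centred at the points $s+1$, $s\in K$. It is compact, and $K\subset K^*\subset\Omega$.

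\begin{lemma}\label{small}
Let $F\in\cF$ have no poles in $K^*$, and let $\varepsilon>0$. Then there is $G\in\cF$ such that $F-G$ is analytic in $\Omega$, $\|G\|\le\varepsilon$, and $|G|\le\varepsilon$ on $K$.
\end{lemma}

\begin{proof}
Subtract from $F(s)$ the first $N$ terms of its Taylor expansion about $s+1$:
\[
G(s)=F(s)-\sum_{k=0}^{N-1}\frac{(-1)^k}{k!}F^{(k)}(s+1).
\]
The subtracted sum is analytic for $\Re s>0$. By compactness there are $R>1$ and $M$ such that $F$ is analytic and bounded by $M$ on all closed discs of radius $R$ centred at $s+1$, $s\in K$. Cauchy's estimates give $|G|\le M\sum_{k\ge N}R^{-k}$ on $K$, which tends to zero as $N\to\infty$.

Differentiating \eqref{F} termwise, we see that $G$ has the form \eqref{F} with coefficients
\[
a_p\Bigl(1-\frac1p\sum_{k=0}^{N-1}\frac{(\log p)^k}{k!}\Bigr).
\]
The bracket lies in $[0,1]$ and, for each fixed $p$, tends to zero as $N\to\infty$. Since $a_p\to0$, it follows that $G\in\cF$ and that $\|G\|\to0$ as $N\to\infty$.
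\end{proof}

\begin{lemma}\label{ML}
Let $m\colon\Omega\to\mathbb C$ vanish outside a subset of the strip $\alpha<\Re s<1$ with no accumulation points in $\Omega$. Then there is $F\in\cF$ with $\|F\|\le1/2$ and $\Res_\rho F=m(\rho)$ for all $\rho\in\Omega$.
\end{lemma}

\begin{proof}
The compact sets $K_n=\{s\colon\Re s\ge\alpha+1/n,\ |s|\le n\}$ increase, and their interiors cover $\Omega$. A finite linear combination of functions from Lemma \ref{one} gives $F_n\in\cF$ with residue $m(\rho)$ at every $\rho\in K_n^*$. As $K_1$ is empty, we take $F_1=0$. The difference $F_{n+1}-F_n$ has no poles in $K_n^*$. Let $G_n$ be obtained from it by Lemma \ref{small} with $K=K_n$ and $\varepsilon=2^{-n-1}$, and put $F=\sum_{n\ge1}G_n$.

Since $\sum_n\|G_n\|\le1/2$, for $\Re s>1$ we may add these Dirichlet series termwise. So $F$ has the form \eqref{F} with $|a_p|\le1/2$ and $a_p\to0$. For each $N$, the sum $\sum_{n<N}G_n$ differs from $F_N$ by a function analytic in $\Omega$, while $\sum_{n\ge N}G_n$ is a uniformly convergent series of analytic functions on $K_N$. Hence in the interior of $K_N$ the function $F$ is meromorphic, with the same principal parts as $F_N$.
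\end{proof}

This provides the series \eqref{F} used above and completes the proof of Theorem \ref{main}.

\end{document}
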